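\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofclaim}
  {\renewcommand{\qedsymbol}{\ensuremath{\lozenge}}\begin{proof}[Proof of claim]}
  {\end{proof}}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\defin}[1]{\emph{#1}}

\title[A short proof for rooted tree minors]{A short proof of the linear Erd\H{o}s-P\'osa property of rooted tree minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claus, Joret, Rambaud, and Robinson (2026) proved that, for every $t$-vertex tree $T$, every graph $G$, and every $S\subseteq V(G)$, either $G$ contains $k$ vertex-disjoint $T$-minors rooted in $S$, or some $g(t)\cdot k$ vertices meet all such minors. Their function $g$ is of order $2^{\Theta(t^2)}$. We give a short proof of this theorem whose only outside ingredient is Menger's Theorem, in its augmenting-path form.

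The proof gives a hitting set of size at most $8t(k-1)$. This is within a factor $8$ of optimal for all $t$ and $k$, and it confirms the linear dependence on $t$ conjectured by Hodor, La, Micek, and Rambaud.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and P\'osa~\cite{EP} proved that the cycles of a graph can be hit with $O(k\log k)$ vertices unless $k$ of them are vertex-disjoint. Robertson and Seymour~\cite{RS} established a duality of the same kind for the $H$-minors of a graph, where $H$ is any fixed planar graph, and the bound $O(k\log k)$ is now known to hold in that generality~\cite{CHJR}. For forests the logarithm disappears, by a theorem of Fiorini, Joret, and Wood~\cite{FJW}. For a tree on $t$ vertices, Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM} found the exact bound, which is $t(k-1)$.

This paper is about the rooted version of the problem. A \defin{model} of a graph $H$ in a graph $G$ assigns to each $x\in V(H)$ a nonempty connected set of vertices of $G$, its \defin{branch set}, so that these sets are pairwise disjoint and adjacent vertices of $H$ receive sets joined by an edge. For $S\subseteq V(G)$, the model is \defin{$S$-rooted} if all its branch sets meet $S$. Packing and covering $S$-rooted models of $K_2$ is the subject of Gallai's $S$-Path Theorem~\cite{Gallai}. For an arbitrary fixed tree, Hodor, La, Micek, and Rambaud~\cite{HLMR} obtained a hitting set of size $O(k^2)$. Claus, Joret, Rambaud, and Robinson~\cite[Theorem~1]{CJRR} then proved a bound of the form $g(t)\cdot k$, with $g(t)=2^{\Theta(t^2)}$. We give a much shorter proof of their theorem, with $g(t)=8t$.

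\begin{theorem}[Main result]\label{thm:main}
Let $T$ be a tree on $t$ vertices, let $G$ be a graph, let $S\subseteq V(G)$, and let $k$ be a positive integer. If $G$ does not contain $k$ vertex-disjoint $S$-rooted models of $T$, then there is a set $X$ of at most $8t(k-1)$ vertices such that $G-X$ contains no $S$-rooted model of $T$.
\end{theorem}

For $G=K_{tk-1}$ and $S=V(G)$ one needs $t(k-1)$ vertices, so only the factor $8$ can be improved. That $g$ can be taken linear was conjectured in~\cite{HLMR}; see also~\cite[Section~6]{CJRR}.

The proof in~\cite{CJRR} is an induction over a hierarchy of auxiliary subgraphs. It uses a separate Erd\H{o}s-P\'osa theorem for rooted claws and triangles, brambles, and the excluded-forest theorem for rooted pathwidth from~\cite{HLMR}. We need none of these. We return instead to the method of~\cite{DJMM}, which is to grow a model of $T$ behind a small separation by an argument of Diestel~\cite{Diestel}, cut it off, and repeat. The authors of~\cite{CJRR} report that they were unable to adapt this method to rooted models.

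One obstacle is that the model so obtained may be far from $S$, and the paths that would root it run through the part of the graph still to be processed. We therefore postpone the choice of these paths, and remember only the set $Z$ of vertices where they must start. The set $Z$ may be large, and so may the separations that we use. The key observation is that this does not matter. Suppose that a step of the induction passes over a set $U\subseteq S$, and that $c$ is the maximum number of disjoint paths from $Z$ to $U$. Then $U$ can be cut off by deleting $O(c+t)$ vertices, whatever the size of $Z$. When $c$ is large, we pay for this by ending $c$ of the postponed paths in $U$, which removes $c$ vertices from $Z$.

The growing procedure in Lemma~\ref{lem:grow} is Diestel's, phrased with maximal separations as in Seymour~\cite{Seymour} and in~\cite{HLMR}. The idea of following it with a minimum cut towards $S$, and of paying for both separators, comes from~\cite{HLMR}. What is new here is the set $Z$ and the accounting just described.

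\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and our version of Diestel's argument. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:open} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and may be null. Fix a tree $T$ on $t\geq 1$ vertices, and order its vertices $x_1,\dots,x_t$ so that each $x_i$ with $i\geq 2$ has exactly one earlier neighbor. Let $T_i=T[\{x_1,\dots,x_i\}]$ for $0\leq i\leq t$. We take $V(T)$ to be disjoint from all host graphs. A \defin{rooted model} is an $S$-rooted model of $T$. When we work in a subgraph $H$ of $G$, we write $S$ for $S\cap V(H)$. Note that the union of the branch sets of a rooted model is connected and meets $S$.

A \defin{$Y$--$Z$ path} is any path that starts in $Y$ and ends in $Z$. It may be a single vertex, and it may have internal vertices in $Y\cup Z$. A \defin{linkage from $Y$ to $Z$} is a set of $|Y|$ vertex-disjoint $Y$--$Z$ paths. Each of these paths meets $Y$ in its first vertex only. If such a linkage exists, then $Y$ is \defin{linked to} $Z$.

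A \defin{separation} of $G$ is a pair $(A,B)$ of vertex sets with $G=G[A]\cup G[B]$. Its \defin{order} is $|A\cap B|$. A path that starts in $A$ stays in $A$ up to and including its first vertex in $B$. We write $(A,B)\leq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$.

We use Menger's Theorem in the following form. Part~\ref{menger:extend} is a by-product of the usual proof by augmenting paths, and it is the familiar fact that the sets linked to $Z$ form a matroid.

\begin{theorem}[Menger~\cite{Menger}, Perfect~\cite{Perfect}]\label{thm:menger}
Let $G$ be a graph, let $Y,Z\subseteq V(G)$, and let $m$ be the maximum number of vertex-disjoint $Y$--$Z$ paths. Then
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{menger:cut} $G$ has a separation $(P,Q)$ of order $m$ with $Y\subseteq P$ and $Z\subseteq Q$; and
\item\label{menger:extend} every subset of $Y$ that is linked to $Z$ is contained in an $m$-element subset of $Y$ that is linked to $Z$.
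\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:push}
Let $(A,B)$ be a separation of $G$, let $Y\subseteq B$, and let $m$ be the maximum number of vertex-disjoint $(A\cap B)$--$Y$ paths in $G[B]$. Then $G$ has a separation $(A',B')\geq(A,B)$ of order $m$ such that $Y\subseteq B'$ and $A'\cap B'$ is linked to $Y$ in $G[B']$.
\end{lemma}

\begin{proof}
Take a separation $(P,Q)$ of $G[B]$ of order $m$ with $A\cap B\subseteq P$ and $Y\subseteq Q$. Then $(A',B')=(A\cup P,Q)$ is a separation of $G$ with $A'\cap B'=P\cap Q$. Each of the $m$ paths has exactly one vertex in $P\cap Q$, and lies in $Q$ from that vertex on.
\end{proof}

Now let $G$ be a graph and let $S,Z\subseteq V(G)$. We consider separations $(A,B)$ of $G$ with $Z\subseteq A$. The least of these is $(Z,V(G))$, which we call \defin{trivial}. We say that $(A,B)$
\begin{itemize}
\item is \defin{free} if $G-B$ contains no rooted model;
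\item is \defin{linked} if $A\cap B$ is linked to $S$ in $G[B]$;
\item \defin{carries $T_i$} if there are disjoint connected sets $C_y\subseteq A$, for $y\in Z\cup V(T_i)$, such that $z\in C_z$ for all $z\in Z$, the sets $C_{x_1},\dots,C_{x_i}$ form a model of $T_i$, and $A\cap B$ consists of exactly one vertex from each $C_y$.
\end{itemize}
A separation that carries $T_i$ has order $|Z|+i$. The model that it carries need not be $S$-rooted.

\begin{lemma}\label{lem:grow}
If $Z\neq V(G)$, then $G$ has separations $(A_0,B_0)\leq(A,B)$ with $Z\cup(S\setminus B)\subseteq A_0$ such that $(A_0,B_0)$ is free, $(A,B)$ is linked and nontrivial, and one of the following holds:
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item\label{out:small} both separations have order at most $|Z|$;
\item\label{out:model} both separations have order at most $|Z|+t$, and $(A,B)$ is not free;
\item\label{out:tree} the two separations are equal and carry $T$.
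\end{enumerate}
\end{lemma}

\begin{proof}
By the \defin{push} of a separation $(A_0,B_0)$ we mean a separation $(A,B)$ obtained from it by Lemma~\ref{lem:push} with $Y=S\cap B_0$. The push is linked and satisfies $S\setminus B\subseteq A_0$. Its order is at most that of $(A_0,B_0)$, and is smaller if $(A_0,B_0)$ is not linked.

Call a free separation \defin{tight} if every free separation strictly above it has larger order. The trivial separation is free and carries $T_0$. If it is not tight, then some nontrivial free separation has order at most $|Z|$, and this separation and its push satisfy~\ref{out:small}. So assume that the trivial separation is tight, and choose a tight separation $(A,B)$ carrying $T_i$, with $i\leq t$ maximum. Let the sets $C_y$ be as in the definition.

If $(A,B)$ is not linked, then its push has smaller order and hence is not free, so $(A,B)$ and its push satisfy~\ref{out:model}. Thus we may assume that $(A,B)$ is linked. If $i=t$, then~\ref{out:tree} holds. Assume that $i<t$.

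We choose a vertex $v\in B\setminus A$ as follows. If $i=0$, then $(A,B)$ is free and has order $|Z|$, so it is trivial, and we take any $v\in V(G)\setminus Z$. If $i\geq 1$, let $x_j$ be the neighbor of $x_{i+1}$ in $T_i$, and let $u$ be the vertex of $C_{x_j}$ in $A\cap B$. Suppose that $u$ has no neighbor in $B\setminus A$. Then $(A,B\setminus\{u\})$ is a linked separation of smaller order, so it is not free, and the pair $(A,B)\leq(A,B\setminus\{u\})$ satisfies~\ref{out:model}. Hence we may take $v$ to be a neighbor of $u$. In both cases, setting $C_{x_{i+1}}=\{v\}$ shows that the free separation $(A\cup\{v\},B)$ carries $T_{i+1}$. Its order is $n=|Z|+i+1$.

Let $(A',B')$ be maximal among the free separations of order at most $n$ with $(A',B')\geq(A\cup\{v\},B)$. Then $(A',B')$ is tight. Apply Lemma~\ref{lem:push} to $(A\cup\{v\},B)$ with $Y=B'$. The resulting separation is free, since its second side contains $B'$, and it is strictly above $(A,B)$. By the tightness of $(A,B)$, its order is at least $n$. Therefore $G[B]$ contains a linkage from $(A\cap B)\cup\{v\}$ to $B'$. Stop each of these $n$ paths at its first vertex in $B'$. The paths then lie in $A'$, they meet $A\cup\{v\}$ only in their first vertices, and their last vertices make up all of $A'\cap B'$. Adding each path to the set $C_y$ in which it starts, we see that $(A',B')$ carries $T_{i+1}$. This contradicts the choice of $i$.
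\end{proof}

\section{Proof of main result}\label{sec:proof}

Let $\nu(G)$ be the maximum number of vertex-disjoint rooted models in $G$. If $Z$ is linked to $S$ in $G$, let $\mu(G,Z)$ be the maximum of $\nu(G-V(\bigcup\mathcal L))$ over all linkages $\mathcal L$ from $Z$ to $S$, and put
\[
f(G,Z)=3|Z|+2t\cdot\nu(G)+6t\cdot\mu(G,Z).
\]
We prove the following stronger statement, which is suited to induction.

\begin{theorem}\label{thm:technical}
Let $G$ be a graph and let $S,Z\subseteq V(G)$, where $Z$ is linked to $S$. Then there is a set $X\subseteq V(G)$ with $|X|\leq f(G,Z)$ that meets every rooted model and every $Z$--$S$ path.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:technical}]
Take $Z=\emptyset$. Since $\mu(G,\emptyset)=\nu(G)\leq k-1$, we have $f(G,\emptyset)\leq 8t(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
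We use induction on $|V(G)|+|V(G)\setminus Z|$. If $Z=V(G)$, take $X=Z$. Otherwise, let $(A_0,B_0)\leq(A,B)$ be given by Lemma~\ref{lem:grow}, and let
\[
U=S\setminus B\subseteq A_0.
\]
Let $c$ be the maximum number of vertex-disjoint $U$--$Z$ paths in $G[A]$. By Theorem~\ref{thm:menger}\ref{menger:cut}, some set $K$ of $c$ vertices meets all $U$--$Z$ paths in $G[A]$.

Take a linkage from $Z$ to $S$ in $G$ and stop each path at its first vertex in $U\cup B$. This gives $|Z|$ disjoint paths in $G[A]$ between $Z$ and $U\cup(A\cap B)$. Now apply Theorem~\ref{thm:menger}\ref{menger:extend} in $G[A]$, with $Y=U\cup(A\cap B)$, to a $c$-element subset of $U$ that is linked to $Z$. Reversing the paths, we obtain a linkage $\mathcal P$ from $Z$ to $U\cup(A\cap B)$ in $G[A]$ in which exactly $c$ paths end in $U$. These $c$ paths contain all of $K$, so the other $|Z|-c$ paths avoid $K$. Let $L$ be the union of the vertex sets of these other paths, and let $W\subseteq A\cap B$ be the set of their last vertices. Define
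\[
X_0=K\cup\big((A_0\cap B_0)\setminus L\big)\cup\big((A\cap B)\setminus W\big).
\]
Each of the $|Z|-c$ paths ending in $W$ runs from $A_0$ to $B_0$, and so it meets $A_0\cap B_0$. Also $|W|=|Z|-c$. Hence each of the last two sets in the definition of $X_0$ has size at most $c$ in outcome~\ref{out:small} of Lemma~\ref{lem:grow}, and at most $c+t$ in the other outcomes. In outcome~\ref{out:tree}, the second set is contained in the third. Thus
\begin{equation}\label{eq:cost}
|X_0|\leq
\begin{cases}
3c & \text{in outcome \ref{out:small},}\\
3c+2t & \text{in outcome \ref{out:model},}\\
2c+t & \text{in outcome \ref{out:tree}.}
\end{cases}\tag{$\star$}
\end{equation}

Let $Z'=A\cap B$ if outcome~\ref{out:tree} holds and $c<t$, and let $Z'=W$ otherwise. In the first case we keep the new model of $T$. In the second we end $c$ of the paths from $Z$ in $U$. Let
\[
G'=G[(B\setminus A)\cup Z'].
\]
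Since $(A,B)$ is linked, $Z'$ is linked to $S$ in $G'$. Since $(A,B)$ is nontrivial,
\[
|V(G')|+|V(G')\setminus Z'|\leq|B|+|B\setminus A|<|V(G)|+|V(G)\setminus Z|.
\]
By induction, there is a set $X'$ with $|X'|\leq f(G',Z')$ that meets every rooted model and every $Z'$--$S$ path in $G'$. Let $X=X_0\cup X'$. The next two claims show that $X$ is as required.

\begin{claim}
The set $X$ meets every rooted model and every $Z$--$S$ path in $G$.
\end{claim}

\begin{proofclaim}
Let $D$ be a component of $G-X$ that contains a vertex $s\in S$. It suffices to show that $D$ avoids $Z$ and contains no rooted model.

Suppose first that $s\in U$. If $D$ meets $Z\cup B_0$, consider a shortest path in $D$ from $s$ to $Z\cup B_0$. As $s\in A_0$, this path lies in $A_0$, and it ends in $Z$ or in $(A_0\cap B_0)\setminus X_0\subseteq L$. Every vertex of $L$ is joined to $Z$ in $G[A]-K$. So in both cases $G[A]-K$ contains a $U$--$Z$ path, contrary to the choice of $K$. Hence $D$ avoids $Z\cup B_0$. As $(A_0,B_0)$ is free, $D$ contains no rooted model.

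Now suppose that $s\in B$. If $D$ meets $A$, then a shortest path in $D$ from $s$ to $A$ ends in $(A\cap B)\setminus X_0\subseteq W\subseteq Z'$, and its other vertices are in $B\setminus A$. Its reverse is a $Z'$--$S$ path in $G'-X'$, a contradiction. Hence $D$ avoids $A$, which contains $Z$. Moreover, $D$ is then a subgraph of $G'-X'$, so it contains no rooted model.
\end{proofclaim}

\begin{claim}
$|X_0|+f(G',Z')\leq f(G,Z)$.
\end{claim}

\begin{proofclaim}
Clearly $\nu(G')\leq\nu(G)$. Fix a linkage $\mathcal L'$ from $Z'$ to $S$ in $G'$ and $\mu(G',Z')$ disjoint rooted models in $G'$ that avoid it. These models lie in $B\setminus A$, and each path of $\mathcal L'$ meets $A$ only in its first vertex.

Suppose first that outcome~\ref{out:tree} holds and $c<t$, so that $Z'=A\cap B$. Let the sets $C_y$ witness that $(A,B)$ carries $T$, and add to each of them the path of $\mathcal L'$ that starts in it. The enlarged sets are disjoint and connected, they all meet $S$, and they avoid the fixed models. Those indexed by $Z$ contain a linkage from $Z$ to $S$, and those indexed by $V(T)$ form one more rooted model. Hence $\mu(G',Z')\leq\mu(G,Z)-1$. As $|Z'|=|Z|+t$, we get $f(G',Z')\leq f(G,Z)+3t-6t$. This suffices, because $|X_0|\leq 2c+t\leq 3t$ by~\eqref{eq:cost}.

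In all remaining cases $Z'=W$. Extend the paths of $\mathcal P$ that end in $W$ along $\mathcal L'$. Together with the $c$ paths of $\mathcal P$ that end in $U$, they form a linkage from $Z$ to $S$ that avoids the fixed models. Hence $\mu(G',Z')\leq\mu(G,Z)$. As $|Z'|=|Z|-c$, we get $f(G',Z')\leq f(G,Z)-3c$. By~\eqref{eq:cost}, this settles outcome~\ref{out:small}, and also outcome~\ref{out:tree} when $c\geq t$. In outcome~\ref{out:model}, the graph $G-B$ contains a rooted model, which is disjoint from $G'$. Then $\nu(G')\leq\nu(G)-1$, so $f(G',Z')\leq f(G,Z)-3c-2t$, and we are again done by~\eqref{eq:cost}.
\end{proofclaim}

This completes the induction.
\end{proof}

\section{Open problems}\label{sec:open}

Claus, Joret, Rambaud, and Robinson~\cite{CJRR} also consider models of a $t$-vertex forest $F$ in which only the branch sets of a prescribed set $R\subseteq V(F)$ have to meet $S$. They conjecture that the right bound is $t(k-1)$ for all $F$ and $R$.

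When $F$ is a tree, our argument proves this up to the factor $8$. For $R\neq\emptyset$, let ``rooted model'' refer to these partially rooted models throughout Sections~\ref{sec:prelim} and~\ref{sec:proof}. The proofs are unchanged, since they use only that such a model is connected and meets $S$, and that every $S$-rooted model is of this kind. The case $R=\emptyset$ is Theorem~\ref{thm:main} with $S=V(G)$. For general forests, the deduction in~\cite[Section~4]{CJRR} turns a bound $g(t)\cdot k$ for trees into the bound $(g(t)+2t^2)k$, which now becomes $(2t^2+8t)k$.

We leave two questions open. Can the factor $8$ in Theorem~\ref{thm:main} be removed? Does a bound of $O(tk)$ hold for all partially rooted forests?

\end{document}
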